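# Sharp Bounds for Monoidal Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Lavore and Sobociński showed that monoidal width agrees up to constant factors with branch width in a category of cospans, and with rank width in a prop of graphs with boundaries. We find the optimal bounds in both settings. A hypergraph of branch width $w$ whose largest edge has size $\gamma$ has monoidal width between $\max\{\gamma,(w+1)/2\}$ and $\max\{\gamma,\lceil(2w+2)/3\rceil\}$. Over any field, a graph of rank width $r$ has monoidal width between $(r+1)/2$ and $r+1$. Over the natural numbers the latter bounds hold for a nested form of rank width. All four bounds are attained by simple graphs of arbitrarily large width.

## 1. Introduction

A string diagram can be cut into sequential and parallel pieces in many ways. An algorithm that works piece by piece pays for the wires crossed by each sequential cut. Di Lavore and Sobociński [DS23] made this cost into an invariant of morphisms, *monoidal width*, and studied it in two categories of open graphs. In the first, graphs are glued along vertices. In the second, they are joined along edges. The main results of [DS23], Theorems 3.34 and 5.26, compare monoidal width in these categories with branch width and rank width respectively:

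$$\tfrac12\,\mathrm{bwd}(G)\le \mathrm{mwd}(G)\le \mathrm{bwd}(G)+1,\qquad \tfrac12\,\mathrm{rwd}(G)\le \mathrm{mwd}(G)\le 2\,\mathrm{rwd}(G).$$

Running times are typically exponential in the width, so these constants matter. Our improvements start from one observation.

> *A morphism has two sides on which to store its boundary, and one spare wire suffices to carry information between them.*

**Contribution.** We replace all four inequalities with optimal ones. For cospans of hypergraphs, Theorem 3.10 gives

$$\max\Big\{\gamma(G),\frac{\mathrm{bwd}(G)+1}{2}\Big\}\le \mathrm{mwd}(G)\le\max\Big\{\gamma(G),\Big\lceil\frac{2\,\mathrm{bwd}(G)+2}{3}\Big\rceil\Big\},$$

where $\gamma(G)$ is the largest size of an edge. For graphs with boundaries over any field, Theorem 4.10 gives

$$\frac{\mathrm{rwd}(G)+1}{2}\le \mathrm{mwd}(G)\le \mathrm{rwd}(G)+1 .$$

Each upper bound is attained at every branch or rank width from $2$ onwards, and each lower bound at every monoidal width from $2$ onwards. In the cospan case we also give a combinatorial parameter that determines monoidal width up to an additive error of $1$ (Corollary 3.11).

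Two points in the earlier statements need care. First, the term $\gamma(G)$ is necessary. It appears in [DS23, Proposition 3.30] but is omitted from Theorem 3.34 there. Second, [DS23] uses matrices over $\mathbb N$ and identifies linear rank with the least inner dimension of a factorisation. This is valid over fields but not over $\mathbb N$, where no function of the rank width defined by linear rank bounds monoidal width (Example 4.3). We therefore prove the second theorem for *nested rank width*. It equals rank width over a field, and it makes the theorem true in the original prop over $\mathbb N$ as well.

**Related work.** The closest work is [DS23]; see also the thesis [DiL23]. We know of no later improvement of its bounds. The idea of moving one wire at a time comes from its analysis of copying [DS23, Lemma 2.8]. Peterseim and Lopuhaä-Zwakenberg [PL26] and Kalampakas [Kal26] bound a different width of terms linearly in tree width. Their measures add the inputs and outputs of each subterm, so they gain nothing from balancing the two sides.

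Nested rank decompositions are the bilinear-product terms of Courcelle and Kanté [CK09] and Kanté and Rao [KR13], with scalars not required to form a field. Our examples borrow three standard devices: the counting argument for the branch width of cliques [RS91], the three-branch argument for the path width of trees [EST94], and entrywise squaring to separate rank from nonnegative rank [BL09].

**Synopsis.** Section 2 recalls monoidal width and proves two general lemmas. Section 3 treats branch width and Section 4 treats rank width. Each of these two sections proves a lower bound and an upper bound, constructs extremal graphs, and then assembles the main theorem.

## 2. Monoidal width

Both of our categories are props whose morphisms have finitely many vertices. Identities and symmetries on $n$ wires have at most $n$ vertices. A morphism $n\to m$ has $n$ *left ports* and $m$ *right ports*. We write composition in diagrammatic order.

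**Definition 2.1** ([DS23]). A *monoidal decomposition* of $f$ is a binary tree that evaluates to $f$. Its leaves are labelled by arbitrary morphisms, called *atoms*, and its inner nodes by $;$ or $\otimes$. It has *width at most $k$* if every atom has at most $k$ vertices and every composition is along at most $k$ wires. The least such $k$, over all decompositions, is $\mathrm{mwd}(f)$.

Let $\mathcal W_k$ be the class of morphisms $f\colon n\to m$ with $n,m,\mathrm{mwd}(f)\le k$. It is closed under composition, and under those monoidal products that have at most $k$ ports on each side. It is also closed under reordering ports, so we freely name ports by elements of finite sets. In a decomposition of width at most $k$ of a member of $\mathcal W_k$, every node has at most $k$ ports on each side, by induction from the root.

Suppose that $f\in\mathcal W_k$ has at most $k-1$ ports on each side, and that $e\colon1\to1$, $p$ and $q$ belong to $\mathcal W_k$. Then

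$$p;(f\otimes e);q\in\mathcal W_k$$

whenever this composite is defined. We call this operation a *bypass*.

### 2.1. Lean decompositions

Fix $k\ge1$. A decomposition of width at most $k$ is *lean* if each inner node of type $k\to k$ is the monoidal product, in either order, of an identity leaf and a node that is not of type $k\to k$.

**Lemma 2.2.** *Every $f\in\mathcal W_k$ that is not of type $k\to k$ has a lean decomposition.*

*Proof.* Call $f=h_1;\dots;h_q$ a *chain* if each $h_j$ lies in $\mathcal W_k$ and has a lean decomposition. If $f$ has a chain and is not of type $k\to k$, bracket the chain starting from a side with fewer than $k$ ports. None of the new nodes has type $k\to k$, so the result is lean.

It remains to show that every $f\in\mathcal W_k$ has a chain. We use induction on a decomposition of width at most $k$. An atom is a chain, and at a composition we concatenate chains. Let $f=f_1\otimes f_2$ with $f_i\colon n_i\to m_i$. Then

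$$f=(f_1\otimes \mathrm{id}_{n_2});(\mathrm{id}_{m_1}\otimes f_2)=(\mathrm{id}_{n_1}\otimes f_2);(f_1\otimes \mathrm{id}_{m_2}).$$

The two middle objects sum to at most $2k$, so one of them is at most $k$. If neither $f_i$ has type $k\to k$, both have lean decompositions by induction, and that factorisation is a chain. If $f_1$ has type $k\to k$, then $f_2$ has type $0\to0$, and we append $\mathrm{id}_k\otimes f_2$ to a chain for $f_1$. The remaining case is symmetric. ∎

### 2.2. Linear orders

Our examples for the upper bounds cannot be built efficiently in a linear order. We will show that a decomposition of too small a width would produce such an order.

Let $\kappa$ be a function on the subsets of a finite set $U$ with $\kappa(X\cup Y)\le\kappa(X)+\kappa(Y)$. For $X\subseteq U$, let $\lambda(X)$ be the minimum, over all orderings of $X$, of the largest value of $\kappa$ on a prefix.

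**Lemma 2.3.** *Label the nodes of a rooted binary tree by sets $U_t\subseteq U$ with $\kappa(U_t)\le a$, so that each inner label is the disjoint union of its children's labels. Let $t_0,\dots,t_p$ be a downward path. If the labels of $t_p$ and of the siblings of $t_1,\dots,t_p$ all have $\lambda\le c$, then $\lambda(U_{t_0})\le a+c$.*

*Proof.* List $U_{t_p}$ and then the siblings' labels from the bottom up, each in an optimal order. Every prefix is either a prefix of $U_{t_p}$, or the union of some $U_{t_j}$ with a prefix of its sibling's label. ∎

A *partition tree* of $U$ is a rooted binary tree whose leaves are in bijection with $U$. Each node is labelled by the set of leaves below it. We use these in place of unrooted subcubic trees, which gives the same branch and rank widths.

## 3. Sharp bounds for branch width

Three vertex sets meet at a node of a branch decomposition. A composition $A\to C\to B$ offers three sets of ports to hold them. We first measure how many ports are needed, and then show that this many nearly suffice.

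### 3.1. Background: branch width and cospans

A hypergraph $G=(V,E)$ is finite and may have parallel edges. For $F\subseteq E$, let $V(F)$ be the set of vertices incident with $F$, and let $\partial F=V(F)\cap V(E\setminus F)$.

A *branch decomposition* is a partition tree of $E$, with labels $F_t$. The *order* of a node $t$ is $|\partial F_t|$. The branch width $\mathrm{bwd}(G)$ is the least possible maximum order, and is $0$ if $E=\emptyset$. As in [DS23], $\mathrm{twd}(G)$ is the least possible maximum bag size of a tree decomposition, with no $1$ subtracted.

**Theorem 3.1** ([RS91, Theorem 5.1]). $\max\{\mathrm{bwd}(G),\gamma(G)\}\le\mathrm{twd}(G)\le\max\{\frac32\mathrm{bwd}(G),\gamma(G),1\}$.

In the prop of cospans, a morphism $A\to B$ is a hypergraph together with maps from $A$ and $B$ to its vertices. Composition is pushout and the monoidal product is disjoint union. We regard $G$ as a morphism $0\to0$. For $A,B\subseteq V$ and $F\subseteq E$, write $\langle A,F,B\rangle$ for the cospan of inclusions with apex $(A\cup B\cup V(F),F)$.

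**Definition 3.2.** At an inner node $t$ whose children have labels $F_1,F_2$, put $X_1=\partial F_1$, $X_2=\partial F_2$ and $X_3=\partial F_t$. The *load* of $t$ is

$$|X_1\cup X_2\cup X_3|+|X_1\cap X_2\cap X_3|.$$

Throughout, $\{i,j,l\}=\{1,2,3\}$ when these indices occur together. No vertex lies in exactly one $X_i$. Hence the union of the $X_i$ is partitioned by $Y_0=X_1\cap X_2\cap X_3$ and the three sets $Y_i=(X_j\cap X_l)\setminus X_i$. Writing $y_0,\dots,y_3$ for their sizes, we have

$$|X_i|=y_0+y_j+y_l,\qquad \text{load}=2y_0+y_1+y_2+y_3\le|X_1|+|X_2|. \tag{1}$$

### 3.2. From monoidal decompositions to branch decompositions

Take a monoidal decomposition of $G$. Each node $t$ evaluates to a cospan with some apex $H_t$. The pushout and coproduct injections compose to a homomorphism $\phi_t\colon H_t\to G$ that is injective on edges. Let $F_t$ be its image on edges. The next lemma is standard; compare the glueing property in [DS23, Proposition 3.33] and its analogue in [Kal26].

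**Lemma 3.3.** *If a vertex $x$ of $H_t$ carries no port, then every edge of $G$ at $\phi_t(x)$ is the image of an edge of $H_t$ at $x$. In particular, every vertex of $\partial F_t$ is the image of a port of $t$.*

*Proof.* On passing to the parent, $x$ is identified with no other vertex, gains no edge and still carries no port. Repeat up to the root. ∎

**Proposition 3.4.** *Let $k\ge1$ and $\mathrm{mwd}(G)\le k$. Then $\gamma(G)\le k$. If $G$ has an edge, it has a branch decomposition with all orders at most $2k-1$ and all loads at most $3k$.*

*Proof.* Every edge comes from an atom with at most $k$ vertices, so $\gamma(G)\le k$.

Take a lean decomposition, by Lemma 2.2. Replace each leaf $t$ by any partition tree of $F_t$, delete the subtrees without edges, and suppress nodes with one child. Nodes arising inside an atom have order at most $k$ and load at most $2k$. Any other surviving node has edges in both children. By leanness it is not of type $k\to k$, so Lemma 3.3 bounds its order by $2k-1$.

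At a surviving $\otimes$-node, the children have at most $2k$ ports in total, so the load is at most $2k$ by (1). At a composition, let $A,C,B\subseteq V$ be the images of the left, middle and right ports. Lemma 3.3 gives

$$X_1\subseteq A\cup C,\qquad X_2\subseteq C\cup B,\qquad X_3\subseteq A\cup B.$$

Every vertex of $X_1\cup X_2\cup X_3$ thus lies in one of $A,B,C$, and every vertex of $Y_0$ lies in at least two. The load is at most $|A|+|B|+|C|\le3k$. ∎

### 3.3. From branch decompositions to monoidal decompositions

The following moves preserve membership in $\mathcal W_k$.

- **(D)** Delete a port, by composing with an edgeless atom.
- **(C)** If both sides have at most $k-1$ ports, give a vertex that has a port on one side a new port on the other side.
- **(G)** If both sides have at most $k-1$ ports, identify the vertex of a left port with the vertex of a right port.

The last two moves are bypasses with $e=\mathrm{id}_1$. For (C), one of $p,q$ duplicates a port and the other is an identity. For (G), $p$ duplicates the left port and $q$ merges the duplicate with the right port.

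**Lemma 3.5.** *Let $\langle A,F,B\rangle\in\mathcal W_k$ with $A\cup B\subseteq V(F)$ and $|A|,|B|\le k-1$. Let $A',B'\subseteq A\cup B$ satisfy $|A'\cup B'|\le2k-3$. If one of $A',B'$ has size at most $k-1$ and the other at most $k$, then $\langle A',F,B'\rangle\in\mathcal W_k$.*

*Proof.* First suppose $|A'|,|B'|\le k-1$, and put $X=A'\cup B'$. By (D) we may assume that $(A,B)$ partitions $X$. We transform this partition into $(A',X\setminus A')$, moving one misplaced vertex at a time by (C) and (D).

If both sides contain a misplaced vertex, move one to a side of size at most $k-2$. Such a side exists because $|X|\le2k-3$. If only one side does, the other side is a proper subset of its target, and again has size at most $k-2$. Both sides therefore stay of size at most $k-1$. Finish by applying (C) to the vertices of $A'\cap B'$.

Now suppose, by symmetry, that $|B'|=k$. Choose $b\in B'$, taking it in $A'$ if possible. Then $|A'\cup\{b\}|\le k-1$, because $|A'|\le k-3$ when $A'$ and $B'$ are disjoint. The first case gives the ports $(A'\cup\{b\},B'\setminus\{b\})$. Apply (C) to $b$, followed by (D) if $b\notin A'$. ∎

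The next lemma distributes the vertices at a node among three sets of ports.

**Lemma 3.6.** *Suppose that an inner node has load at most $c_1+c_2+c_3$, where $c_1,c_2,c_3\in\mathbb N$, and that $|X_i|\le c_j+c_l$ for each $i$. Then there are $Z_1,Z_2,Z_3\subseteq X_1\cup X_2\cup X_3$ with $|Z_i|\le c_i$ such that:*

- *each vertex of $Y_0$ lies in exactly two of them;*
- *each vertex of $Y_i$ lies either in $Z_i$ alone, or in exactly $Z_j$ and $Z_l$.*

*Proof.* Suppose $y_i>c_i$ for some $i$. Put $c_i$ vertices of $Y_i$ in $Z_i$. Put the rest of $Y_i$, and all of $Y_0$, in both $Z_j$ and $Z_l$. Put $Y_j$ in $Z_j$ and $Y_l$ in $Z_l$. Then $|Z_j|=|X_l|-c_i\le c_j$, and likewise for $Z_l$.

Otherwise put each $Y_i$ in $Z_i$, leaving room $s_i=c_i-y_i\ge0$. We must omit each vertex of $Y_0$ from exactly one set, with at least $\max\{0,y_0-s_i\}$ vertices omitted from $Z_i$. This is possible if these three numbers sum to at most $y_0$.

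That is clear when at most one of them is positive. When exactly those for $j$ and $l$ are positive, it says $y_0\le s_j+s_l$, which is $|X_i|\le c_j+c_l$. When all three are positive, it says $2y_0\le s_1+s_2+s_3$, which is the bound on the load. ∎

**Proposition 3.7.** *Suppose that $k\ge\gamma(G)$, and that $G$ has a branch decomposition with all orders at most $2k-3$ and all loads at most $3k-2$. Then $\mathrm{mwd}(G)\le k$.*

*Proof.* We show by induction that for each node $t$ there are $A,B$ with

$$A\cup B=\partial F_t,\qquad |A|,|B|\le k-1,\qquad \langle A,F_t,B\rangle\in\mathcal W_k.$$

At the root this proves the proposition, after tensoring with any isolated vertices. At a leaf, split $\partial F_t$ evenly and use a single atom.

At an inner node, apply Lemma 3.6 with $(c_1,c_2,c_3)=(k-1,k-1,k)$, and put $(B,A,C)=(Z_1,Z_2,Z_3)$. The lemma gives

$$X_1\subseteq A\cup C,\quad X_2\subseteq C\cup B,\quad X_3\subseteq A\cup B,\quad (X_1\cap X_2)\setminus C\subseteq A\cap B.$$

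It also gives $A\setminus X_1=C\setminus X_1=:D_1\subseteq Y_1$ and $B\setminus X_2=C\setminus X_2=:D_2\subseteq Y_2$. The set $D_1$ is contained in $V(F_2)$ and disjoint from $V(F_1)$, and symmetrically for $D_2$. By induction and Lemma 3.5, both of

$$\langle A,F_1,C\rangle=\langle A\cap X_1,F_1,C\cap X_1\rangle\otimes \mathrm{id}_{D_1},$$

$$\langle C,F_2,B\rangle=\langle C\cap X_2,F_2,B\cap X_2\rangle\otimes \mathrm{id}_{D_2}$$

belong to $\mathcal W_k$.

As subsets of $V$, their apexes share the vertices $(X_1\cap X_2)\cup D_1\cup D_2$. Composing them identifies the two copies of each vertex of $C$. Every other shared vertex lies in $A\cap B$, so its two copies carry a left and a right port, and we identify them by (G). The result is $\langle A,F_t,B\rangle$. Delete the ports outside $X_3$. ∎

### 3.4. Extremal graphs

**Proposition 3.8.** *For $k\ge2$, the clique $K_{3k-2}$ has monoidal width $k$ and branch width $2k-1$.*

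*Proof.* Partition the vertices into $I,C,J$ with $|I|=|J|=k-1$ and $|C|=k$. Write $E(X,Y)$ for the set of edges between $X$ and $Y$. For $Y\subseteq C$, let $f_Y=\langle I,E(I,Y),Y\rangle$. If $c\in C\setminus Y$, then

$$f_{Y\cup\{c\}}=\langle I,E(I,\{c\}),I\cup\{c\}\rangle;(f_Y\otimes \mathrm{id}_1).$$

This is a bypass whose first factor has $k$ vertices. Thus $f_C\in\mathcal W_k$, and symmetrically $\langle C,E(C,J),J\rangle\in\mathcal W_k$.

Compose these two morphisms with the clique on $C$ between them. The result has $k-1$ ports on each side. We can therefore add each edge of $E(I,J)$ by a bypass in which $e$ is a single edge. Close the two sides with the cliques on $I$ and $J$. Hence $\mathrm{mwd}\le k$.

The tree width is $3k-2$, so Theorem 3.1 gives $\mathrm{bwd}\ge2k-1$. Proposition 3.4 forces equality in both bounds. ∎

For a tree $T$, the Cartesian product $T\square P_w$ has vertices $(v,i)$ with $v\in V(T)$ and $1\le i\le w$. Fixing $i$ gives a copy of $T$, called a *layer*. Fixing $v$ gives a path on $w$ vertices, called a *fibre*. Recall that trees have unbounded path width [EST94].

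**Proposition 3.9.** *Let $w\ge2$. If the path width of $T$ is large enough, then $G=T\square P_w$ has branch width $w$ and $\mathrm{mwd}(G)\ge\lceil(2w+2)/3\rceil$.*

*Proof.* Root $T$. We assemble the edges over the subtree at $v$ into a set whose boundary lies in the fibre of $v$. For each child $u$, start with the set assembled for $u$. Add the edges $(u,i)(v,i)$ one at a time, each replacing $(u,i)$ by $(v,i)$ in the boundary. Then unite the resulting sets and the edges of the fibre of $v$, one at a time. This gives $\mathrm{bwd}(G)\le w$. Equality holds because $G$ contains the $w\times w$ grid, whose branch width is $w$ [RS91].

Suppose that $G$ has a monoidal decomposition of width at most $k=\lfloor(2w+1)/3\rfloor$. Note that $k<w$. Call an edge set *full* if it contains an edge of every layer. Call a node $t$:

- *full* if $F_t$ is full;
- *open* if $E\setminus F_t$ is full;
- a *fork* if it has two full children.

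Descendants of open nodes are open, and so are the children of a fork.

Let $H_t^i$ consist of the vertices and edges of $H_t$ that $\phi_t$ maps into layer $i$. If $t$ is open, every component of $H_t^i$ carries a port. Otherwise Lemma 3.3 and the connectedness of $T$ would put the whole layer in $F_t$. In particular, a full open node has a port over every layer.

Say that layer $i$ is *severed* at $t$ if $H_t^i$ carries both a left and a right port, but none of its components carries both.

*Step 1: an open fork is a composition. Every layer with no middle port is severed at the fork, and there are at least $w-k$ such layers.*

Each child has at least $w$ ports. Since $2w>2k$, the node is not a monoidal product. The middle object has at most $k$ ports, so it misses at least $w-k$ layers. For such a layer, $H_t^i$ is the disjoint union of the two children's parts, both nonempty. The components from the first child carry only left ports, and those from the second only right ports. Each component carries some port, so the layer is severed.

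*Step 2: if a full node $t$ has at least $w-k$ severed layers and its parent $u$ is open, these layers are severed at $u$.*

The node $t$ has at least $w+(w-k)\ge2k-1$ ports, so one of its sides has exactly $k$. If $u$ is a monoidal product, the sibling of $t$ therefore has no left ports or no right ports, and the claim follows.

Otherwise $u$ is a composition, and by symmetry $t$ is its first factor. For a severed layer $i$, the components of $H_t^i$ with a left port are untouched by the pushout. They remain components of $H_u^i$, carry all its left ports, and carry no right port. There is a further component, containing the image of a right port of $t$. It carries a port because $u$ is open, and this must be a right port.

*Step 3: a path from the root to a leaf contains at most $w+1$ forks.*

All forks on the path except the highest are open. Move upwards from the lowest open fork to the highest. By Steps 1 and 2, severed layers remain severed. At each further open fork, the layers already severed have a middle port, because they have ports on both sides of the child. Step 1 thus supplies at least $w-k\ge1$ new severed layers. So there are at most $w$ open forks on the path.

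*Step 4: $T$ has bounded path width.*

Use $\lambda$ for the function $\kappa(F)=|\partial F|$, which is at most $2k$ on every $F_t$. Suppose that $F_t$ contains no edge of layer $i$. If a fibre meets $V(F_t)$, walking along it towards layer $i$ leads to a vertex of $\partial F_t$. Hence $V(F_t)$ meets at most $2k$ fibres, and $\lambda(F_t)\le2kw$.

Leaves are not full, since $k<w$. From any node, descend through full children until reaching a non-full node or a child of a fork. Lemma 2.3 and induction on $j$ then give

$$\lambda(F_t)\le2kw+2k(j+1)$$

whenever every downward path from $t$ has at most $j$ forks. By Step 3, $\lambda(E)\le2kw+2k(w+2)$.

An optimal ordering $e_1,e_2,\dots$ of $E$ gives a path decomposition of $G$ with bags $\partial\{e_1,\dots,e_{j-1}\}\cup V(\{e_j\})$. These have size at most $\lambda(E)+2$. This bounds the path width of $T$ in terms of $w$, a contradiction. So $\mathrm{mwd}(G)\ge k+1=\lceil(2w+2)/3\rceil$. ∎

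### 3.5. The optimal bounds

Combining these propositions, we obtain the main result of this section.

**Theorem 3.10.** *Let $G$ be a hypergraph with at least one vertex and with branch width $w$. Then*

$$\max\Big\{\gamma(G),\frac{w+1}2\Big\}\le \mathrm{mwd}(G)\le\max\Big\{\gamma(G),\Big\lceil\frac{2w+2}3\Big\rceil\Big\}.$$

*Simple graphs attain the lower bound for every odd $w\ge3$, and the upper bound for every $w\ge2$.*

*Proof.* The lower bound is Proposition 3.4. Let $k$ be the claimed upper bound. By (1), an optimal branch decomposition has loads at most $2w\le3k-2$. We also have $w\le2k-3$, directly for $w=1,3,4$, and because $(2w+2)/3\ge(w+3)/2$ for $w\ge5$. In these cases Proposition 3.7 applies.

If $w=0$, the edges are pairwise disjoint, and $G$ is a monoidal product of single edges and single vertices.

Let $w=2$. We show by induction that $\langle A,F_t,B\rangle\in\mathcal W_k$ for every partition $(A,B)$ of $\partial F_t$ with $|A|,|B|\le1$. Leaves are atoms. At an inner node there are two cases.

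- If $|X_1\cup X_2|\le2$, extend $(A,B)$ to such a partition of $X_1\cup X_2$. Tensor the corresponding morphisms of the children, merge duplicate ports, and delete the ports outside $X_3$.
- Otherwise, since $X_1\triangle X_2\subseteq X_3$, we have $X_1=\{a,c\}$, $X_2=\{c,b\}$ and $X_3=\{a,b\}$. Compose the children's morphisms along $c$, in the order prescribed by $(A,B)$.

Tensoring with isolated vertices finishes this case. Propositions 3.8 and 3.9 give the extremal graphs. ∎

**Corollary 3.11.** *For $G$ with an edge and a vertex, let $\mu(G)$ be the least $k\ge\max\{\gamma(G),1\}$ for which some branch decomposition has orders at most $2k-1$ and loads at most $3k$. Then $\mu(G)\le\mathrm{mwd}(G)\le\mu(G)+1$.*

*Proof.* Apply Proposition 3.4, and Proposition 3.7 with $k=\mu(G)+1$. ∎

With Theorem 3.1, we obtain the corresponding bounds for tree width.

**Corollary 3.12.** *Every hypergraph with a vertex satisfies*

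$$\frac{\mathrm{twd}(G)+2}3\le\mathrm{mwd}(G)\le\max\Big\{\gamma(G),\Big\lceil\frac{2\,\mathrm{twd}(G)+2}3\Big\rceil\Big\}.$$

*The coefficients $\frac13$ and $\frac23$ are optimal.*

*Proof.* If $\mathrm{mwd}(G)=k$, then $\mathrm{twd}(G)\le\lfloor\frac32(2k-1)\rfloor=3k-2$, with equality for $K_{3k-2}$. The upper bound follows from $\mathrm{bwd}\le\mathrm{twd}$. Sweeping from each fibre to its parent, as in Proposition 3.9, gives $\mathrm{twd}(T\square P_w)\le w+1$. That proposition then shows that $\frac23$ is optimal. ∎

## 4. Sharp bounds for rank width

The construction in [DS23] places two subgraphs in parallel, which adds the sizes of their boundaries. We place them in sequence. The same $r$ wires then carry both the edges between the subgraphs and the connections from the second subgraph to the outside.

### 4.1. Background: graphs with boundaries

Let $\mathbb K$ be a field or $\mathbb N$. Ranks of matrices over $\mathbb N$ are computed in $\mathbb Q$. We write $M[X,Y]$ for a submatrix and $M[X]$ for a set of rows. We write $M\preceq B$ when $M=BN$ for some matrix $N$ over $\mathbb K$.

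We use the matrix presentation of the prop of graphs [DHS21; DS23, Section 5.3], representing each adjacency class $[M]$ by $M+M^\top$. A morphism $n\to m$ on a vertex set $V$ is a tuple $(A,L,R,P,\Phi)$, taken up to renaming vertices. Its components are:

- the adjacency matrix $A\in\mathbb K^{V\times V}$;
- the connections $L\in\mathbb K^{V\times n}$ and $R\in\mathbb K^{V\times m}$ to the left and right ports;
- the passing wires $P\in\mathbb K^{m\times n}$;
- the connections $\Phi\in\mathbb K^{m\times m}$ between right ports.

Both $A$ and $\Phi$ have the form $M+M^\top$. The monoidal product is the componentwise direct sum. The composite $g_1;g_2$ has

$$A=\begin{pmatrix}A_1&R_1L_2^\top\\ L_2R_1^\top&A_2+L_2\Phi_1L_2^\top\end{pmatrix},\quad L=\begin{pmatrix}L_1\\L_2P_1\end{pmatrix},\quad R=\begin{pmatrix}R_1P_2^\top\\R_2+L_2\Phi_1P_2^\top\end{pmatrix}, \tag{2}$$

with $P=P_2P_1$ and $\Phi=\Phi_2+P_2\Phi_1P_2^\top$. For $\mathbb K=\mathbb N$ this is the prop of [DS23]. The prop axioms are polynomial identities in the entries, so they hold over every field too.

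A *graph* $G$ is a morphism $0\to0$ with vertex set $V\ne\emptyset$ and adjacency matrix $A$. Simple graphs are given by their $0/1$ matrices. The *cut rank*

$$\rho(X)=\operatorname{rk}A[X,V\setminus X]$$

is subadditive. The rank width $\mathrm{rwd}(G)$ is the least possible value of $\max_t\rho(V_t)$ over partition trees of $V$ with labels $V_t$. Over $\mathbb F_2$ this is the rank width of Oum and Seymour [OS06].

### 4.2. Nested rank decompositions

**Definition 4.1.** A *nested rank decomposition* of width at most $r$ is a partition tree of $V$ together with matrices $B_t$ over $\mathbb K$. Each $B_t$ has rows indexed by $V_t$ and at most $r$ columns. At each inner node $t$ with children $1,2$ we require

$$B_t[V_1]\preceq B_1,\qquad B_t[V_2]\preceq B_2,\qquad A[V_1,V_2]=B_1SB_2^\top\ \text{ for some } S \text{ over }\mathbb K. \tag{3}$$

The least such $r$ is the *nested rank width* $\mathrm{nrwd}(G)$.

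Induction from the root shows that (3) implies

$$A[V_t,V\setminus V_t]\preceq B_t. \tag{4}$$

The following lemma is essentially due to [CK09, KR13].

**Lemma 4.2.** *We have $\mathrm{rwd}(G)\le\mathrm{nrwd}(G)$, with equality when $\mathbb K$ is a field.*

*Proof.* The inequality follows from (4). Over a field, let the columns of $B_t$ be a basis of the column space of $A[V_t,V\setminus V_t]$. The first two conditions of (3) are immediate. The columns of $A[V_1,V_2]$ lie in the span of $B_1$ and its rows in the span of $B_2$, which gives the third. ∎

**Example 4.3.** Over $\mathbb N$ the gap is unbounded. Take $V=\{1,\dots,n\}^2$, zero diagonal, and

$$A_{uv}=(\|u-v\|^2-1)^2\qquad(u\ne v).$$

The matrix with entries $\|u-v\|^2-1$ has rank at most $4$, so its entrywise square has rank at most $16$. Thus this multigraph has $\mathrm{rwd}\le16$.

Suppose that $\mathrm{nrwd}\le r$. Over $\mathbb N$, (4) shows that the zero pattern of a row of $A[V_t,V\setminus V_t]$ depends only on the zero pattern of the same row of $B_t$. So at most $2^r$ patterns occur. The off-diagonal zeros of $A$ are the edges of the $n\times n$ grid, which therefore has rank width at most $2^r$ over $\mathbb F_2$. That rank width is $n-1$ [Jel10]. Hence $\mathrm{nrwd}$ is unbounded on these multigraphs, and by Proposition 4.5 below so is $\mathrm{mwd}$.

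### 4.3. From monoidal decompositions to nested decompositions

In a monoidal decomposition of $G$, let node $t$ evaluate to $g_t=(A_t,L_t,R_t,P_t,\Phi_t)$ on the vertex set $V_t$. Let $V_t^-$ be the set of vertices in the leaves to the left of the subtree at $t$.

**Lemma 4.4.** *For every node $t$:*

1. *$A[V_t,V_t]=A_t+L_tQ_tL_t^\top$ for some $Q_t$ over $\mathbb K$;*
2. *$A[V_t,V_t^-]\preceq L_t$.*

*Moreover, the matrices $B_t=(L_t\mid R_t)$ satisfy* (3), *and hence* (4).

*Proof.* Both items hold at the root. Let $t$ have children $1,2$. For either operation, the defining formulas give

$$L_t[V_i]\preceq L_i,\qquad B_t[V_i]\preceq B_i,\qquad A_t[V_i,V_i]=A_i+L_iQ_i'L_i^\top$$

for some $Q_i'$. They also show that $A_t[V_1,V_2]$ is $R_1L_2^\top$ or $0$.

Together with item 1 for $t$, this yields item 1 for the children, and $A[V_1,V_2]=B_1S'L_2^\top$ for some $S'$. The latter gives (3). It also gives item 2 for the children, since $V_1^-=V_t^-$ and $V_2^-=V_t^-\cup V_1$. ∎

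**Proposition 4.5.** $\mathrm{nrwd}(G)\le2\,\mathrm{mwd}(G)-1$.

*Proof.* Let $k=\mathrm{mwd}(G)\ge1$. Take a lean decomposition, with the matrices $B_t$ of Lemma 4.4. Replace each leaf by any partition tree of its vertices, using identity matrices throughout. These have at most $k$ columns. Delete the subtrees without vertices, and replace each node that has one child by that child.

Each replacement substitutes for $B_t$ a matrix $B'$ with $B_t\preceq B'$, so (3) is preserved. Every surviving original inner node has vertices in both children. By leanness it is not of type $k\to k$, so its matrix has at most $2k-1$ columns. ∎

### 4.4. From nested decompositions to monoidal decompositions

The key step is that one spare wire can install arbitrary connections between the two sides, one rank-one matrix at a time.

**Lemma 4.6.** *Let $(A,B,0,0,0)\colon r\to r$ belong to $\mathcal W_{r+1}$. Then $(A,BN,BS,P,0)$ belongs to $\mathcal W_{r+1}$ for all $r\times r$ matrices $N,S,P$ over $\mathbb K$.*

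*Proof.* For $x,y\in\mathbb K^r$, define morphisms without vertices $p_x,p'_x\colon r\to r+1$ and $q_y\colon r+1\to r$ by the following data:

$$p_x:\ P=\begin{pmatrix}1\\x^\top\end{pmatrix},\ \Phi=0;\qquad p'_x:\ P=\begin{pmatrix}1\\0\end{pmatrix},\ \Phi=\begin{pmatrix}0&x\\x^\top&0\end{pmatrix};\qquad q_y:\ P=(1\mid y),\ \Phi=0.$$

Here $1$ is the $r\times r$ identity matrix. Formula (2) gives two bypasses:

$$p'_x;\big((A,L,R,0,0)\otimes \mathrm{id}_1\big);q_y=(A,\,L,\,R+Lxy^\top,\,0,\,0),$$

$$p_x;\big((A,L,R,P',0)\otimes \mathrm{id}_1\big);q_y=(A,\,L,\,R,\,P'+yx^\top,\,0).$$

Every $r\times r$ matrix is a sum of $r$ matrices of the form $xy^\top$, with no subtraction needed. Repeating the first bypass gives $(A,B,BS,0,0)$. Precomposing with the matrix $N$ gives $(A,BN,BS,0,0)$. Repeating the second bypass installs $P$. ∎

**Proposition 4.7.** $\mathrm{mwd}(G)\le\mathrm{nrwd}(G)+1$.

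*Proof.* Take a nested decomposition of width $r$, and pad each $B_t$ with zeros to exactly $r$ columns. We show by induction that

$$f_t=(A[V_t,V_t],B_t,0,0,0)\colon r\to r$$

belongs to $\mathcal W_{r+1}$. At a leaf it is an atom with one vertex. At an inner node write $B_t[V_i]=B_iN_i$ and $A[V_1,V_2]=B_1SB_2^\top$. By (2),

$$f_t=(A[V_1,V_1],\,B_1N_1,\,B_1S,\,N_2,\,0)\,;f_2.$$

The first factor belongs to $\mathcal W_{r+1}$ by Lemma 4.6. At the root, close both sides with zero matrices to obtain $G$. ∎

### 4.5. Extremal graphs

For the lower bound we adapt the cliques of Proposition 3.8.

**Proposition 4.8.** *Let $k\ge2$ and $n=3k-2$. Let $G$ have $n$ branch vertices, each pair of which is joined by $2n$ internally disjoint paths of length three. Then $\mathrm{mwd}(G)=k$ and $\mathrm{rwd}(G)=\mathrm{nrwd}(G)=2k-1$, for every $\mathbb K$.*

*Proof.* By Lemma 4.2 and Proposition 4.5, it suffices to prove $\mathrm{rwd}(G)\ge2n/3$ and $\mathrm{mwd}(G)\le k$.

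*Rank width.* For $X\subseteq V$, let $S(X)$ be the set of ends of those paths whose two inner vertices both lie in $X$.

For each $i\in S(X)\cap S(V\setminus X)$, choose a path at $i$ whose inner vertices are on the side of the cut opposite to $i$. The first edges of these paths cross the cut, and no other edge between their endpoints does. They give an identity submatrix, so

$$|S(X)\cap S(V\setminus X)|\le\rho(X).$$

Similarly, the cut separates the two inner vertices of at most $\rho(X)$ paths.

Suppose that a partition tree has all cut ranks below $2n/3$. At a node $t$, each pair of branch vertices then lies in $S(V_t)$ or in $S(V\setminus V_t)$. So one of these two sets contains all branch vertices, and the other has size less than $2n/3$.

Choose a lowest node $t$ with $|S(V_t)|=n$. It is an inner node, and the three sets $S(V_1)$, $S(V_2)$, $S(V\setminus V_t)$ all have size less than $2n/3$. The three cuts separate the inner vertices of fewer than $2n$ paths, so every pair of branch vertices lies in one of the three sets. None of these sets is everything, so each branch vertex lies in at least two. Their sizes therefore sum to at least $2n$, a contradiction.

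*Monoidal width.* Name wires by branch vertices, and take $\Phi=0$ throughout. An *insertion* is an atom $X\to X$, with $|X|\le k$ and $P$ the identity, that contains the two inner vertices of one path with ends in $X$. Each inner vertex is attached to the wire of its neighbouring branch vertex, either on the left (through $L$) or on the right (through $R$). By (2), composing insertions creates no further edges provided that each wire is used from one side only.

Partition the branch vertices into $I,C,J$ of sizes $k-1,k,k-1$. Let $U(X,Y)$ be the set of inner vertices of the paths from $X$ to $Y$. Put

$$[X,U,Y]=(A[U,U],A[U,X],A[U,Y],0,0)\colon X\to Y.$$

For $Y\subseteq C$, let $f_Y=[I,U(I,Y),Y]$. For $c\in C\setminus Y$, let $p_c$ be the inclusion $I\to I\cup\{c\}$ followed by insertions for all paths from $I$ to $c$. These are attached on the left to $I$ and on the right to $c$. Then

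$$f_{Y\cup\{c\}}=p_c;(f_Y\otimes \mathrm{id}_1),$$

so $f_C\in\mathcal W_k$. When $\Phi=0$, composition is symmetric under exchanging left and right. Hence $f'=[C,U(C,J),J]$ also belongs to $\mathcal W_k$.

Let $z\colon C\to C$ be the atom with the $k$ vertices of $C$, with $L=R=1$ and $P=0$, followed by left-attached insertions for the paths within $C$. Then $f_C;z;f'=[I,U,J]$, where

$$U=C\cup U(I,C)\cup U(C,C)\cup U(C,J).$$

Add each path from $i\in I$ to $j\in J$ by a bypass. Here $e=[\{i\},U',\{j\}]$, where $U'$ consists of the two inner vertices of the path. The morphism $p$ copies wire $i$, and $q$ adds the spare wire to wire $j$.

Finally, precompose with the atom $0\to I$ that has the vertices of $I$ and $R=1$, followed by left-attached insertions for the paths within $I$. Postcompose with the mirror image of this for $J$. The result is $G$, and every step stays in $\mathcal W_k$. ∎

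We now show that the spare wire in Proposition 4.7 cannot be avoided.

**Proposition 4.9.** *For every $r\ge2$ there is a simple graph $G$ with $\mathrm{nrwd}(G)=r$ and $\mathrm{mwd}(G)=r+1$, for every $\mathbb K$.*

*Proof.* By Proposition 4.7, it suffices to construct $G$ with $\mathrm{nrwd}(G)\le r$ and $\mathrm{mwd}(G)>r$.

*An auxiliary graph.* Let $\Gamma_1=K_2$. Let $\Gamma_{j+1}$ consist of three disjoint copies of $\Gamma_j$ and a vertex $z$ adjacent to all their vertices. We claim that every ordering of $\Gamma_j$ has a prefix of cut rank at least $j$. This is clear for $j=1$.

Given an ordering of $\Gamma_{j+1}$, choose for each copy a prefix that cuts it with rank at least $j$. Let $X$ be the middle one of these three prefixes. The other two copies supply a vertex inside $X$ and a vertex outside $X$. One of these, $y$, is on the side opposite to $z$. It is adjacent to $z$ and to no vertex of the middle copy. Adding $y$ and $z$ to the cut matrix of the middle copy thus gives a block triangular matrix of rank at least $j+1$. This proves the claim.

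*The graph $G$.* Put $\Gamma=\Gamma_{8r^2+6r+1}$, and let $\sigma$ be the transposition $(1\,2)$ of $\{1,\dots,r\}$. Replace each vertex $x$ of $\Gamma$ by a *block*: a star with centre $x_0$ and leaves $x_1,\dots,x_r$. For $x\ne y$ and $1\le i\le r$, join $x_i$ to $y_i$ if $xy$ is an edge of $\Gamma$, and to $y_{\sigma(i)}$ otherwise.

The matrix between any two blocks has rank $r$. The vertices $x_1$ induce a copy of $\Gamma$. So, with $\kappa=\rho$,

$$\lambda(V)>8r^2+6r. \tag{5}$$

The graph $\Gamma$ is built from single vertices by disjoint unions and complete joins. Use this construction as a partition tree of the blocks. At a union of blocks, let $B_t$ have the $i$th unit row at each $x_i$ with $i\ge1$, and a zero row at each centre. Then (3) holds, with $S$ the identity or the matrix of $\sigma$. Proper subsets of a block have at most $r$ vertices, so below each block we may use any tree with identity matrices. Hence $\mathrm{nrwd}(G)\le r$.

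*Width $r$ is impossible.* Suppose that $G$ has a monoidal decomposition of width at most $r$. Lemma 4.4 gives $\rho(V_t)\le2r$ for all $t$. Call $t$ *heavy* if $V_t$ contains a block, and *shielded* if $V_t^-$ contains a block. Children of shielded nodes are shielded. By item 2 of Lemma 4.4, a heavy shielded node has exactly $r$ left ports.

Every block split by $V_t$ has a crossing edge at its centre. The split blocks with centre in $V_t$ give an identity submatrix of the cut matrix, and so do those with centre outside. So $V_t$ splits at most $4r$ blocks. A node that is not heavy therefore has at most $4r^2$ vertices.

We claim that, for shielded $t$, the morphism $g_t$ is a sequential composite, along objects of size at most $r$, of morphisms with at most $8r^2$ vertices each. We use induction on the subtree at $t$.

- For a leaf, or a node with no heavy child, one factor suffices.
- At a composition, concatenate the children's factorisations.
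- At a monoidal product with a heavy child, that child takes all $r$ left ports. The other child has none, so it is not heavy. Then $g_t$ is the heavy child followed by the product of the other child with an identity. Append this factor.

This proves the claim.

For shielded $t$, order $V_t$ factor by factor, and let $Y$ be a prefix consisting of whole factors. By (2), $A_t[Y,V_t\setminus Y]$ has rank at most $r$. By item 1 of Lemma 4.4, $A[Y,V_t\setminus Y]$ has rank at most $2r$. The columns outside $V_t$ add at most $2r$ more, so $\rho(Y)\le4r$. Any prefix differs from such a $Y$ by at most $8r^2$ vertices. Thus $\lambda(V_t)\le8r^2+4r$.

Finally, descend from the root to a leaf, going left when the left child is heavy and right otherwise. Every sibling of this path is shielded or not heavy, and the leaf has at most $r$ vertices. Lemma 2.3 gives $\lambda(V)\le8r^2+6r$, contradicting (5). ∎

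### 4.6. The optimal bounds

Lemma 4.2 and Propositions 4.5, 4.7, 4.8 and 4.9 together give the main result of this section.

**Theorem 4.10.** *Let $G$ be a graph over $\mathbb K$. Put $r=\mathrm{rwd}(G)$ if $\mathbb K$ is a field, and $r=\mathrm{nrwd}(G)$ if $\mathbb K=\mathbb N$. Then*

$$\frac{r+1}2\le\mathrm{mwd}(G)\le r+1.$$

*For every $\mathbb K$, simple graphs attain the lower bound for every odd $r\ge3$, and the upper bound for every $r\ge2$.*

## 5. Conclusion and future work

We have determined the optimal comparisons of monoidal width with branch width and rank width. The extremal graphs show that a gap between the bounds is unavoidable. It is asymptotically a factor of $4/3$ for branch width and a factor of $2$ for rank width. For cospans, the load accounts for this gap up to an additive error of one.

Two questions remain open. The first is whether monoidal width in the prop of graphs has a description as close as that of Corollary 3.11. The second concerns scalars in $\mathbb N$. One could charge each cut the least inner dimension of a factorisation over $\mathbb N$, with no compatibility between cuts. By (4) and Proposition 4.5, the resulting width is at most $2\,\mathrm{mwd}-1$. We do not know whether it also bounds monoidal width from above.
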